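\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}^2}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\title{A short proof of convergence to harmonic maps for the Landau-Lifshitz flow between hyperbolic planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}
We give a short proof of the theorem of Li and Zhao that the damped Landau-Lifshitz flow from $\HH$ to $\HH$ exists globally and converges uniformly to a harmonic map. The $L^2$ norm of the tension field tends to zero by a monotonicity formula. This norm bounds the uniform distance to the limit because the Green function of $\HH$ is square integrable. No gauge, auxiliary heat flow or approximating equation is needed. The proof identifies the limit, and a few more lines give an exponential rate.

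\section{Introduction}

For a map $u$ from a Riemannian manifold $M$ into a K\"ahler manifold $(N,J)$, write $E(u)=\frac12\int_M|du|^2$ for the energy and $\tau(u)=\operatorname{tr}\nabla du$ for the tension field. The Landau-Lifshitz flow is the Cauchy problem
\begin{equation}\label{LL}
u_t=\alpha\tau(u)-\beta J\tau(u),\qquad u(0)=u_0 .
\end{equation}
It interpolates between the harmonic map heat flow ($\beta=0$) and the Schr\"odinger flow ($\alpha=0$). Throughout, $\alpha>0$, $\beta\in\mathbb R$ and $M=N=\HH$.

For targets of nonpositive curvature, convergence of the heat flow goes back to Eells and Sampson \cite{ES} and Hartman \cite{Ha} on closed manifolds, and to Li and Tam \cite{LT} on complete ones. These works rely on parabolic maximum principles, which do not carry over to $\beta\ne0$. On surfaces one can use integral estimates instead, as Struwe \cite{St} did for the heat flow and Guo and Hong \cite{GH} for \eqref{LL}. See Chung and Han \cite{CH} for recent results on maps from $\mathbb R^2$ to $\mathbb S^2$.

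Li and Zhao \cite{LZ} proved global existence and convergence for large data when $M=N=\HH$. They obtain local solutions by a wave map approximation. For convergence, they start a heat flow from each $u(t)$, build Tao's caloric gauge along it, and estimate the resulting connection and gauged system. The caloric gauge also underlies the later stability theorems for wave maps \cite{LMZ,Li} and Schr\"odinger maps \cite{LLOS} on $\HH$, which concern small perturbations. We know of no other proof of the theorem of \cite{LZ}.

Our proof rests on two facts. First, a map $u$ that is asymptotic to a harmonic map $Q$ satisfies
\begin{equation}\label{key}
\sup_{x\in\HH}\dist(u(x),Q(x))\le C\|\tau(u)\|_{L^2}.
\end{equation}
This is an elliptic estimate at a fixed time, so $\beta$ plays no role in it. Second, for a suitable constant $K$ the quantity
\[
\log\bigl(1+\|\tau(u)\|_{L^2}^2\bigr)+KE(u)
\]
is nonincreasing along \eqref{LL}. With the energy identity this forces $\|\tau(u(t))\|_{L^2}\to0$, and \eqref{key} gives convergence. Estimate \eqref{key} also keeps the image of $u$ in a fixed compact set. Since \eqref{LL} is a semilinear parabolic equation in the upper half-plane coordinate, existence then follows from Duhamel's formula.

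The ingredients have earlier sources. The inequality $\Delta\dist(u,Q)\ge-|\tau(u)|$ behind \eqref{key} comes from the work of Schoen and Yau \cite{SY} and J\"ager and Kaul \cite{JK}; see also Chen and Jost \cite[(2.2)]{CJ}. Controlling distances by a potential of the tension field is a familiar step in constructing harmonic maps on noncompact manifolds, as in Ding and Wang \cite{DW} and Chen and Li \cite{CL}. Li \cite{Li} used the case of two harmonic maps to identify the limit of the auxiliary heat flow. Our monotonicity formula is a rewriting of the second order energy estimate in \cite[Proposition 4.1]{LZ}. The point of this note is that these two facts, both proved below, replace the whole gauge construction.

The class of data is that of \cite{LZ}. We use global coordinates $(y_1,y_2)\in\mathbb R^2$ on the target, in which the metric is $e^{-2y_2}dy_1^2+dy_2^2$ and $J\partial_{y_1}=e^{-y_2}\partial_{y_2}$. The components of $u$ are written $u^1,u^2$.

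\begin{definition}
A harmonic map $Q:\HH\to\HH$ is admissible if its image is relatively compact and $dQ,\nabla dQ,\nabla^2dQ\in L^2$. For such $Q$ put
\[
\mathcal H^3_Q=\{u:\ u^1-Q^1,\ u^2-Q^2\in H^3(\HH)\},
\]
with the metric induced by $H^3$. The union of these spaces is $\mathrm H^3$.
\end{definition}

\begin{theorem}\label{main}
Let $\alpha>0$, $\beta\in\mathbb R$ and $u_0\in\mathrm H^3$, say $u_0\in\mathcal H^3_Q$. Then \eqref{LL} has a unique solution $u\in C([0,\infty);\mathcal H^3_Q)$, and
\[
\lim_{t\to\infty}\ \sup_{x\in\HH}\dist(u(t,x),Q(x))=0 .
\]
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{LZ}, together with the identification of the limit stated in Remark 1.2 there. The supremum is in fact $O(e^{-\alpha t/4})$; see Remark \ref{rate}, which the proof of the theorem does not need.
\end{remark}

Section 2 fixes notation and puts \eqref{LL} in semilinear form. Section 3 proves \eqref{key} and an $L^4$ bound for $du$. Section 4 contains the monotonicity formula and the existence theory, and Section 5 proves convergence.

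\section{Preliminaries}

We fix an admissible $Q$ and write $\|\cdot\|_p$ for the norm of $L^p(\HH)$. Implicit constants may depend on $\alpha$, $\beta$ and $Q$.

\subsection{Sobolev embedding and smoothing}

We use the following standard facts about $\HH$; see \cite{He}, \cite{Mc} and \cite[Chapter 7]{Tr}. The operator $-\Delta$ is self-adjoint, and $-\Delta\ge\frac14$. The space $H^k$ is the domain of $(-\Delta)^{k/2}$, and $C_c^\infty$ is dense in it. For functions we use the equivalent norm $\|f\|_{H^k}=\|(-\Delta)^{k/2}f\|_2$. Moreover,
\begin{equation}\label{sob}
H^1\subset L^4\cap L^6,\qquad H^2\subset W^{1,4}\subset L^\infty,\qquad \|f\|_4^2\lesssim\|f\|_2\|\nabla f\|_2 .
\end{equation}
By Kato's inequality $|\nabla|f||\le|\nabla f|$, \eqref{sob} also holds for tensor fields, including those with values in $u^*TN$.

Put $z=\alpha-i\beta$. Since $\alpha>0$, the spectral theorem shows that $e^{tz\Delta}$ is a strongly continuous contraction semigroup on each $H^k$, and that
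\begin{equation}\label{smooth}
\begin{aligned}
\|e^{tz\Delta}f\|_{H^3}&\lesssim\min\bigl(t^{-1}\|f\|_{H^1},\ t^{-1/2}\|f\|_{H^2}\bigr),\\
\|e^{tz\Delta}f-f\|_{H^2}&\lesssim t^{1/2}\|f\|_{H^3}.
\end{aligned}
\end{equation}

For $k=2,3$ let $Z^k=\{f\in L^\infty:\nabla f\in H^{k-1}\}$, a space containing $H^k$. Suppose that $f,\tilde f$ lie in a bounded subset of $Z^k$ and take values in a compact interval on which $\varphi$ is smooth. Then
\begin{equation}\label{prod}
\begin{gathered}
\|gh\|_{H^k}\lesssim\|g\|_{Z^k}\|h\|_{H^k},\qquad \|\varphi(f)\|_{Z^k}\le C,\\
\|\varphi(f)-\varphi(\tilde f)\|_{H^k}\le C\|f-\tilde f\|_{H^k}.
\end{gathered}
\end{equation}
Indeed, each term produced by the product and chain rules is a bounded factor times either one $L^2$ factor or two or three factors in $H^1\subset L^4\cap L^6$. This gives the first two bounds, the first also for tensors. The third follows from them and $\varphi(f)-\varphi(\tilde f)=(f-\tilde f)\int_0^1\varphi'(\tilde f+s(f-\tilde f))\,ds$.

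\subsection{The equation in the half-plane coordinate}

The coordinate $y_1+ie^{y_2}$ identifies the target with the upper half-plane, and $J$ with multiplication by $i$. Let $w$ and $q$ represent $u$ and $Q$ in this coordinate, and put $v=w-q$. A section of $u^*TN$ becomes a complex function $X$, with length $|X|/\im w$ and covariant derivative
\begin{equation}\label{cov}
dX+\frac{i}{\im w}\,X\,dw .
\end{equation}
Thus $\tau(u)$ becomes $\Delta w+B(w)$, where $B(w)=i\,\nabla w\cdot\nabla w/\im w$ and the dot product is complex bilinear. Since $\Delta q+B(q)=0$, equation \eqref{LL} reads
\begin{equation}\label{semi}
v_t=z\bigl(\Delta v+F(v)\bigr),\qquad F(v)=B(q+v)-B(q).
\end{equation}
Define
\[
\mathcal U_R=\{v:\ \|v\|_{H^3}\le R,\ \im(q+v)\ge1/R\},\qquad \mathcal U=\bigcup_{R>0}\mathcal U_R .
\]
Each $\mathcal U_R$ is closed in $H^3$, and $\mathcal U$ is open.

\begin{lemma}\label{nonlin}
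The map $u\mapsto v$ is a homeomorphism from $\mathcal H^3_Q$ onto $\mathcal U$, and $F:\mathcal U_R\to H^2$ is bounded and Lipschitz for each $R$. If $v\in\mathcal U$ satisfies $\|v\|_{H^2}\le R$ and $\im w\ge1/R$, then
\begin{equation}\label{tame}
\|F(v)\|_{H^1}\le C_R(1+\|v\|_{H^3})^{1/2},\qquad \|F(v)\|_{H^2}\le C_R(1+\|v\|_{H^3})^{2}.
\end{equation}
\end{lemma}

\begin{proof}
As $Q$ has relatively compact image, \eqref{cov} gives $|\nabla q|\lesssim|dQ|$ and
\[
|\nabla^2q|\lesssim|\nabla dQ|+|dQ|^2,\qquad
|\nabla^3q|\lesssim|\nabla^2dQ|+|dQ||\nabla dQ|+|dQ|^3 .
\]
Hence $q\in Z^3$ by \eqref{sob}. The first assertion now follows from \eqref{prod} with $k=3$ and $\varphi=\log,\exp$. The Lipschitz property and the $H^2$ bound follow from \eqref{prod} with $k=2$ and $\varphi(y)=1/y$. Finally,
\[
\|B(w)\|_{H^1}\le C_R\bigl(\|\nabla w\|_4^2+\|\nabla w\|_6^3+\|\nabla w\|_4\|\nabla^2w\|_4\bigr).
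\]
By \eqref{sob}, the norms of $\nabla w$ here are at most $C_R$, and $\|\nabla^2w\|_4\le C_R\|\nabla^3w\|_2^{1/2}$. This proves the $H^1$ bound.
\end{proof}

\section{Two estimates by the tension field}

By Lemma \ref{nonlin}, both sides of each estimate in this section are continuous in $v\in\mathcal U$. In the proofs we may therefore assume that $v\in C_c^\infty$. Then $u$ is smooth, $du,\nabla du\in L^2$, and $\tau(u)$ has compact support.

\begin{lemma}\label{distance}
Estimate \eqref{key} holds for all $u\in\mathcal H^3_Q$, with an absolute constant.
\end{lemma}

\begin{proof}
The distance between two constant speed geodesics of $\HH$ is a convex function of the parameter \cite[Proposition II.2.2]{BH}. In other words, $\dist$ is convex on $N\times N$. Its square is smooth. So for $\varepsilon>0$ the function
\[
\Phi=\sqrt{\dist^2+\varepsilon^2}-\varepsilon
\]
is smooth, convex, and $1$-Lipschitz in each argument. Let $U=(u,Q)$ and $f=\Phi\circ U\in C_c^\infty(\HH)$. Since $\tau(U)=(\tau(u),0)$, the chain rule gives
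\[
\Delta f=\operatorname{tr}\nabla^2\Phi(dU,dU)+d\Phi(\tau(u),0)\ge-|\tau(u)| .
\]
The Green function of $\HH$ is $G(r)=\frac1{2\pi}\log\coth\frac r2>0$. It has a logarithmic singularity at $r=0$ and is $O(e^{-r})$ at infinity. The area element is $\sinh r\,dr\,d\theta$, so $G\in L^2(\HH)$. Therefore
\[
f(x)=\int_{\HH}G(\dist(x,x'))\,(-\Delta f)(x')\,dx'\le\|G\|_2\,\|\tau(u)\|_2 .
\]
Now let $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{bochner}
Every $u\in\mathcal H^3_Q$ satisfies $\|du\|_4^4\lesssim E(u)\bigl(E(u)+\|\tau(u)\|_2^2\bigr)$.
\end{lemma}

\begin{proof}
The domain has Ricci curvature $-1$ and the target has negative curvature, so the Bochner formula \cite{ES} gives
\[
\tfrac12\Delta|du|^2\ge|\nabla du|^2+\langle\nabla\tau(u),du\rangle-|du|^2 .
\]
Integrate against cutoffs $\chi_n\uparrow1$ with $\|\nabla\chi_n\|_\infty\to0$. The left side tends to zero because $\nabla|du|^2\in L^1$. Also $\int\langle\nabla\tau(u),du\rangle=-\|\tau(u)\|_2^2$. Hence
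\[
\|\nabla du\|_2^2\le\|\tau(u)\|_2^2+\|du\|_2^2,
\]
and the last inequality in \eqref{sob} finishes the proof.
\end{proof}

\section{Local and global well-posedness}

For $v\in C([0,T];\mathcal U)$ the right side of \eqref{semi} is continuous in $H^1$. So every solution in this class belongs to $C^1([0,T];H^1)$, and the Cauchy problem is equivalent to
\begin{equation}\label{duhamel}
v(t)=e^{tz\Delta}v_0+z\int_0^te^{sz\Delta}F(v(t-s))\,ds .
\end{equation}

\begin{lemma}\label{local}
If $v_0\in\mathcal U_R$, then \eqref{duhamel} has a solution in $C([0,T];\mathcal U)$ with $T=T(R)>0$. Solutions in this class are unique on any time interval.
\end{lemma}

\begin{proof}
Give $C([0,T];\mathcal U_{2R})$ the complete metric of $C([0,T];H^3)$. By \eqref{smooth} and Lemma \ref{nonlin}, the integral term in \eqref{duhamel} has norm and Lipschitz constant at most $C_RT^{1/2}$ on this set. Also $\|e^{tz\Delta}v_0\|_{H^3}\le R$ and $\|e^{tz\Delta}v_0-v_0\|_\infty\lesssim RT^{1/2}$. For small $T$ the right side of \eqref{duhamel} is thus a contraction of this set into itself. Any two solutions on a compact interval take values in a common $\mathcal U_{R'}$, so the same Lipschitz bound, applied on successive short intervals, gives uniqueness.
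\end{proof}

Let $u$ be the maximal solution, defined on $[0,T_*)$. We abbreviate $\tau=\tau(u(t))$, $E(t)=E(u(t))$ and $Y(t)=\|\tau\|_2^2$.

\begin{lemma}\label{mono}
There is $K>0$, depending only on $\alpha$, $\beta$ and $E(0)$, such that
\begin{equation}\label{ode}
E'=-\alpha Y,\qquad Y'\le\alpha K\,Y(1+Y).
\end{equation}
In particular, $E$ and $L=\log(1+Y)+KE$ are nonincreasing.
\end{lemma}

\begin{proof}
Let $\mathbf R$ be the curvature tensor of $N$, and let $u_j=du(e_j)$ for a local orthonormal frame $e_1,e_2$. Any smooth family of maps satisfies
\[
\nabla_t\,du=\nabla u_t,\qquad \nabla_t\tau=\operatorname{tr}\nabla^2u_t+\sum_j\mathbf R(u_t,u_j)u_j .
\]
If the family equals $Q$ outside a fixed compact set, integration by parts yields
\begin{equation}\label{var}
E'=-\int\langle\tau,u_t\rangle,\qquad
\tfrac12Y'=-\int\langle\nabla u_t,\nabla\tau\rangle+\int\sum_j\langle\mathbf R(u_t,u_j)u_j,\tau\rangle .
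\end{equation}

These identities do not use the equation, so they extend to our solution by density. Indeed, by \eqref{cov}, Lemma \ref{nonlin} and $\nabla w\in H^2\subset L^\infty$, the quantities $E$, $Y$ and the right sides of \eqref{var} are continuous functions of $(v,v_t)\in\mathcal U\times H^1$. For $T<T_*$, the path $v$ is a limit in $C([0,T];H^3)\cap C^1([0,T];H^1)$ of polynomials in $t$ with coefficients in $C_c^\infty$: take its Bernstein polynomials and approximate their coefficients. Passing to the limit in the time-integrated identities proves \eqref{var} for $u$.

Now insert $u_t=\alpha\tau-\beta J\tau$. Since $J$ is parallel and skew, we get $E'=-\alpha Y$ and
\[
\tfrac12Y'\le-\alpha\|\nabla\tau\|_2^2+|z|\,\|du\|_4^2\|\tau\|_4^2 .
\]
By \eqref{sob}, $\|\tau\|_4^2\lesssim Y^{1/2}\|\nabla\tau\|_2$. Young's inequality and Lemma \ref{bochner} then give
\[
Y'\le C\|du\|_4^4\,Y\le C'E(0)\bigl(E(0)+Y\bigr)Y,
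\]
which proves \eqref{ode}.
\end{proof}

From now on constants may also depend on $u_0$, but not on time.

\begin{proposition}\label{global}
The solution is global, that is, $T_*=\infty$.
\end{proposition}

\begin{proof}
By Lemma \ref{mono}, $E$ and $Y$ are bounded. By Lemma \ref{distance}, all the maps $u(t)$ take values in one compact set, so $\im w$ and $1/\im w$ are uniformly bounded. Since $\Delta v+F(v)$ represents $\tau$, Lemma \ref{bochner} gives
\[
\|v\|_{H^2}=\|\Delta v\|_2\lesssim\|\tau\|_2+\|du\|_4^2+\|dQ\|_4^2\lesssim1 .
\]
Thus \eqref{tame} holds on $[0,T_*)$ with a fixed constant.

Let $T<T_*$ and $m=1+\max_{[0,T]}\|v\|_{H^3}$. By \eqref{smooth} and \eqref{tame}, for $t\le T$ the $H^3$ norm of the integrand in \eqref{duhamel} is at most a constant times
\[
\min\bigl(s^{-1}m^{1/2},\,s^{-1/2}m^2\bigr)\le\bigl(s^{-1}m^{1/2}\bigr)^{3/4}\bigl(s^{-1/2}m^2\bigr)^{1/4}=s^{-7/8}m^{7/8}.
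\]
Hence $m\lesssim1+T^{1/8}m^{7/8}$, and so $m\lesssim1+T$. If $T_*$ were finite, $v$ would stay in a single $\mathcal U_R$ on $[0,T_*)$, and Lemma \ref{local} would extend it past $T_*$.
\end{proof}

\section{Convergence to the harmonic map}

\begin{proof}[Proof of Theorem \ref{main}]
Existence and uniqueness were shown in Section 4. The functions $E$ and $L$ are nonnegative and nonincreasing, so they converge as $t\to\infty$. Hence $Y=e^{L-KE}-1$ converges. Its limit is zero, because $\alpha\int_0^\infty Y\,dt\le E(0)$. By Lemma \ref{distance},
\[
\sup_{x\in\HH}\dist(u(t,x),Q(x))\le C\,Y(t)^{1/2}\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{remark}\label{rate}
The classical convexity of the energy along geodesic homotopies (see \cite{SY,CJ}) gives a rate. We claim that every $u\in\mathcal H^3_Q$ satisfies
\begin{equation}\label{gap}
0\le E(u)-E(Q)\le2\|\tau(u)\|_2^2 .
\end{equation}
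By density assume $v\in C_c^\infty$. Let $s\mapsto\gamma_s(x)$, $0\le s\le1$, be the geodesic from $Q(x)$ to $u(x)$. Put $e(s)=E(\gamma_s)$ and $\rho=|\partial_s\gamma_s|=\dist(u,Q)$. The first variation formula gives $e'(0)=0$ and $e'(1)\le\|\tau(u)\|_2\|\rho\|_2$. The second variation formula, the sign of the curvature and Kato's inequality give
\[
e''(s)\ge\|\nabla\partial_s\gamma_s\|_2^2\ge\|\nabla\rho\|_2^2\ge\tfrac14\|\rho\|_2^2 .
\]
Therefore $0\le e(1)-e(0)\le\|\tau(u)\|_2\|\rho\|_2-\frac18\|\rho\|_2^2\le2\|\tau(u)\|_2^2$, which is \eqref{gap}.

By \eqref{ode} and \eqref{gap}, $D(t)=E(t)-E(Q)\ge0$ satisfies $D'\le-\frac\alpha2D$. Since $Y$ is bounded, \eqref{ode} also gives $Y'\le CY$. Hence
\[
Y(t+1)\lesssim\int_t^{t+1}Y\,ds\le\frac{D(t)}{\alpha}\lesssim e^{-\alpha t/2},
\]
and Lemma \ref{distance} yields $\sup_x\dist(u(t,x),Q(x))\lesssim e^{-\alpha t/4}$.
\end{remark}

\end{document}
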